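\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm,cite}

\numberwithin{equation}{section}

\newcommand{\Id}{\mathbbm{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\Bt}{\mathcal{A}_{2\to 1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm i}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{A short proof of the transition between Airy$_1$ and Airy$_2$ fluctuations in TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle \sloppy

\begin{abstract}
We study the totally asymmetric simple exclusion process started from the negative even integers. Borodin, Ferrari and Sasamoto proved that the rescaled particle positions near the origin converge to the Airy$_{2\to1}$ process. We give a short proof of this theorem which starts from the generator and assumes no known exact formula. The indicator function of the event of interest is written as a determinant on which the dynamics acts as if the particles were independent, and averaging it produces the extended kernel directly. The large time limit is then taken on circles, where one elementary inequality replaces the steepest descent analysis and the moderate and large deviation estimates.
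\end{abstract}

\section{Introduction}
For growth models in the Kardar-Parisi-Zhang (KPZ) class~\cite{KPZ86}, the law of the large time fluctuations depends on the geometry of the initial data. Most of what is known about these laws comes from solvable models, such as the totally asymmetric simple exclusion process (TASEP). Droplet initial data lead to the Airy$_2$ process~\cite{PS02,Jo03} and flat initial data lead to the Airy$_1$ process~\cite{Sas05,BFPS07,BFP07}.

If the TASEP starts with particles at $-2,-4,-6,\ldots$, both geometries are present. At time $t$ they meet in a window of width $t^{2/3}$ around the origin. Borodin, Ferrari and Sasamoto~\cite{BFS08} found the limit process in this window, the Airy$_{2\to1}$ process, and proved convergence of the finite-dimensional distributions.

Their proof has an algebraic and an analytic part. The algebraic part is taken from~\cite{Sas05,BFPS07}. There Sch\"utz's transition probability~\cite{Sch97} is lifted to a signed measure on triangular arrays, a version of the Eynard-Mehta theorem is applied, and a biorthogonalization problem is solved. The analytic part is a steepest descent analysis in three ranges of the arguments of the kernel. Two of the ranges split into cases which need different contours and an extra residue term. The estimates on the binomial part of the kernel are imported from~\cite{BFP07}.

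A second route is due to Matetski, Quastel and Remenik~\cite{MQR21}. They solve the biorthogonalization problem for arbitrary initial data in terms of hitting times of a random walk, prove convergence in trace norm, and recover the Airy processes as special cases. Nica, Quastel and Remenik~\cite{NQR20} showed that the resulting Fredholm determinant can also be checked against the Kolmogorov equation and its initial condition. For the one-point distribution in last passage percolation there is a derivation by symplectic Schur functions~\cite{BZ19}.

The purpose of this paper is to prove the theorem of~\cite{BFS08} in full with much less. There are three steps.\\[0.5em]
\textbf{(1) Free evolution.} On a certain class of $N\times N$ determinants the exclusion rule has no effect, so their expectations can be computed entry by entry (Lemma~\ref{LemFree}).\\[0.5em]
\textbf{(2) The event is such a determinant.} We exhibit a determinant of this class which equals the indicator function of the event under study (Lemma~\ref{LemIndicator}). Its expectation is the determinant of the extended kernel. All matrices involved are finite.\\[0.5em]
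\textbf{(3) One bound on circles.} On suitable circles the inequality $1+x\leq e^x$ gives a Gaussian bound on the integrand, valid for all arguments of the kernel at once (Lemma~\ref{LemCircle}). The theorem follows by dominated convergence.\\[0.5em]
The tools used are Dynkin's formula, Cauchy's theorem, the identity $\det(\Id-AB)=\det(\Id-BA)$ and Hadamard's inequality.

Several ingredients are borrowed. Step (1) is the Bethe ansatz cancellation of~\cite{Sch97} in dual form. The finite time kernel and the functions $\Phi_i,\Psi_j$ below are those of~\cite{Sas05,BFPS07,BFS08}. The matrix manipulation which ends step (2) is familiar from the linear algebraic proof of the Eynard-Mehta theorem~\cite{BR05}, and the idea of going directly from the generator to the Fredholm determinant is that of~\cite{NQR20}. Other ways of turning an $N\times N$ determinant of Sch\"utz type into a Fredholm determinant are given in~\cite{JR22,LT26}. Circles passing close to the critical point were used for polynuclear growth in~\cite{Jo03}, and conjugations depending on the level appear in~\cite{BFP07,BFS08}. What we add is Lemma~\ref{LemIndicator}, which we have not seen elsewhere, and the observation that for this kernel a single pair of circles suffices.

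\emph{Outline.} Section~\ref{SectModel} contains the model and the theorem. Steps (1) and (2) are carried out in Section~\ref{SectKernel} and step (3) in Section~\ref{SectAnalysis}. Section~\ref{SectProcess}, which is not needed for the convergence, shows that the limiting determinants do define a process. Appendix~\ref{AppPaths} justifies a change of integration paths in the limit kernel.

\section{Model and result}\label{SectModel}
The particles occupy sites $x_1(t)>x_2(t)>\ldots$ of $\Z$. Each one tries to move one step to the right at rate $1$, and the attempt fails if the target site is occupied. A particle is never influenced by those behind it. Hence the first $N$ particles form a Markov chain on $W_N=\{y\in\Z^N: y_1>\ldots>y_N\}$ with generator
\begin{equation}\label{eqGenerator}
LF(y)=\sum_{j=1}^N \Id(y_{j-1}>y_j+1)\big(F(y+\mathbf{e}_j)-F(y)\big),
\end{equation}
where $y_0=+\infty$ and $\mathbf{e}_j$ is the $j$th unit vector. The initial condition is $x_j(0)=-2j$, $j\geq 1$. For $\tau\in\R$ let $n(\tau,t)=\lfloor t/4+\tau(t/2)^{2/3}\rfloor$ and
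\begin{equation}\label{eqRescaling}
X_t(\tau)=\frac{x_{n(\tau,t)}(t)+2\tau(t/2)^{2/3}-\min\{0,\tau\}^2(t/2)^{1/3}}{-(t/2)^{1/3}}.
\end{equation}

\begin{defin}[The Airy$_{2\to1}$ process~\cite{BFS08}]\label{Defin}
Write $\tilde s_i=s_i-\min\{0,\tau_i\}^2$ and put
\begin{align}
K_\infty(\tau_1,s_1;\tau_2,s_2)&=\widehat K_\infty(\tau_1,s_1;\tau_2,s_2)-\frac{e^{-(\tilde s_2-\tilde s_1)^2/(4(\tau_2-\tau_1))}}{\sqrt{4\pi(\tau_2-\tau_1)}}\,\Id(\tau_1<\tau_2),\label{eqKinfty}\\
\widehat K_\infty(\tau_1,s_1;\tau_2,s_2)&=\frac{1}{(2\pi\I)^2}\int_{\gamma_+}\dx w\int_{\gamma_-}\dx z\,
\frac{e^{w^3/3+\tau_2w^2-\tilde s_2w}}{e^{z^3/3+\tau_1z^2-\tilde s_1z}}\,\frac{2w}{z^2-w^2}.\label{eqKhatInfty}
\end{align}
Here $\gamma_+$ goes from $e^{\I\phi_+}\infty$ to $e^{-\I\phi_+}\infty$ and $\gamma_-$ goes from $e^{-\I\phi_-}\infty$ to $e^{\I\phi_-}\infty$, where $\pi/3<\phi_+<\pi/2<\phi_-<\pi-\phi_+$. The path $\gamma_-$ has $-\gamma_+$ on its left and $\gamma_+$ on its right. The process $\Bt$ is defined, for $\tau_1<\ldots<\tau_m$, by
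\begin{equation}\label{eqAiry21}
\Pb\bigg(\bigcap_{k=1}^m\{\Bt(\tau_k)\leq s_k\}\bigg)=\det(\Id-\chi_sK_\infty\chi_s)_{L^2(\{\tau_1,\ldots,\tau_m\}\times\R)},
\end{equation}
with $\chi_s(\tau_k,x)=\Id(x>s_k)$.
\end{defin}

The determinant in (\ref{eqAiry21}) stands for its Fredholm series. The series is unchanged by conjugation of the kernel, and its absolute convergence will come out of the proof.

\begin{thm}\label{ThmMain}
As $t\to\infty$, the finite-dimensional distributions of $X_t$ converge to those of $\Bt$. That is, for all $m\geq1$, $\tau_1<\ldots<\tau_m$ and $s_1,\ldots,s_m\in\R$,
\begin{equation}\label{eqMain}
\lim_{t\to\infty}\Pb\bigg(\bigcap_{k=1}^m\{X_t(\tau_k)\leq s_k\}\bigg)=\det(\Id-\chi_sK_\infty\chi_s)_{L^2(\{\tau_1,\ldots,\tau_m\}\times\R)}.
\end{equation}
\end{thm}

\section{Kernel and its scaling limit}\label{SectKernel}
Fix $t>0$, labels $1\leq n_1<\ldots<n_m=N$ and integers $a_1,\ldots,a_m$. Points of $\{1,\ldots,N\}\times\Z$ are written $\omega=(n,x)$ and $\omega'=(n',x')$, and $n$ is called the level of $\omega$. Since particles only move to the right, the event $\bigcap_k\{x_{n_k}(t)\geq a_k\}$ says that no point $(j,x_j(t))$ lies in the finite set
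\begin{equation}
\Omega=\{(n_k,x): 1\leq k\leq m,\ -2n_k\leq x<a_k\}.
\end{equation}
For $v\neq 0,-1$ define
\begin{equation}
f_v(n,x)=e^{-tv}(1+v)^{x+n}(-v)^{-n}.
\end{equation}
Let $\Gamma_{-1}=\{|1+u|=r\}$ and $\Gamma_0=\{|v|=r'\}$ be anticlockwise circles with $0<r'<r<1/2$, and set
\begin{align}
R(\omega,\omega')&=\frac{1}{2\pi\I}\oint_{\Gamma_{-1}}\frac{\dx u}{1+u}\,\frac{f_u(\omega')}{f_u(\omega)},\label{eqR}\\
\widehat K_t(\omega,\omega')&=\frac{1}{(2\pi\I)^2}\oint_{\Gamma_{-1}}\frac{\dx u}{1+u}\oint_{\Gamma_0}\dx v\,\frac{f_v(\omega')}{f_u(\omega)}\,\frac{1+2v}{(u-v)(1+u+v)}.\label{eqKhat}
\end{align}

\begin{prop}\label{PropKernel}
With $K_t(\omega,\omega')=\widehat K_t(\omega,\omega')-R(\omega,\omega')\Id(n<n')$,
\begin{equation}
\Pb\bigg(\bigcap_{k=1}^m\{x_{n_k}(t)\geq a_k\}\bigg)=\det(\Id-K_t)_{\ell^2(\Omega)}.
\end{equation}
\end{prop}

This is the kernel of~\cite[Proposition 3]{BFS08}, restricted to a finite set. We derive it from (\ref{eqGenerator}) by two lemmas.

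\subsubsection*{Free evolution}
Call $g:\{1,\ldots,N\}\times\Z\to\C$ \emph{admissible} if $|g(n,x)|\leq Ce^{C|x|}$ for some $C$ and
\begin{equation}\label{eqAdmissible}
g(n+1,x-1)-g(n+1,x)=g(n,x),\qquad 1\leq n<N,\quad x\in\Z.
\end{equation}
The semigroup of a single free particle, $P_sg(n,x)=e^{-s}\sum_{p\geq0}\frac{s^p}{p!}g(n,x+p)$, preserves admissibility.

\begin{lem}\label{LemFree}
If $g_1,\ldots,g_N$ are admissible, then
\begin{equation}
\E\det\big[g_i(j,x_j(t))\big]_{i,j=1}^N=\det\big[P_tg_i(j,x_j(0))\big]_{i,j=1}^N.
\end{equation}
\end{lem}
\begin{proof}
For $y\in\Z^N$ let $D(s,y)=\det[P_sg_i(j,y_j)]_{i,j=1}^N$. Differentiating column by column gives
\[
\partial_sD(s,y)=\sum_{j=1}^N\big(D(s,y+\mathbf{e}_j)-D(s,y)\big).
\]
The $j$th term is the determinant in which column $j$ is replaced by
\[
P_sg_i(j,y_j+1)-P_sg_i(j,y_j)=-P_sg_i(j-1,y_j+1),
\]
the equality holding for $j\geq2$ by (\ref{eqAdmissible}). If $y_{j-1}=y_j+1$, this is minus column $j-1$, and the term vanishes. Thus $\partial_sD=LD$ on $W_N$. The functions $D$ and $\partial_sD$ grow at most exponentially in $y$, uniformly for $s\leq t$, and the number of jumps up to time $t$ is dominated by a Poisson variable. So Dynkin's formula applies and shows that $\E\,D(t-s,x(s))$ is constant for $s\in[0,t]$. Compare $s=t$ with $s=0$.
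\end{proof}

\subsubsection*{The event as a determinant}
Each $f_v$ is admissible. Since $P_t$ multiplies $(1+v)^x$ by $e^{tv}$,
\begin{equation}\label{eqq}
P_tf_v(j,-2j)=q(v)^{-j},\qquad\text{where}\quad q(v)=-v(1+v).
\end{equation}
For $i,j\geq1$ define
\begin{equation}
\Phi_i(\omega)=\frac{1}{2\pi\I}\oint_{\Gamma_0}\dx v\,q'(v)q(v)^{i-1}f_v(\omega),\qquad
\Psi_j(\omega)=\frac{1}{2\pi\I}\oint_{\Gamma_{-1}}\frac{\dx u}{1+u}\,\frac{q(u)^{-j}}{f_u(\omega)}.
\end{equation}
The functions $\Phi_i$ and $R(\omega,\cdot)$ are superpositions of the $f_v$, hence admissible. By (\ref{eqq}), and because $q$ has a simple zero at $0$,
\begin{equation}\label{eqAverages}
P_t\Phi_i(j,-2j)=\delta_{i,j},\qquad P_t[R(\omega,\cdot)](j,-2j)=\Psi_j(\omega).
\end{equation}
The integrand of $\Phi_i(n,x)$ is $(-v)^{i-1-n}$ times a function which is analytic inside $\Gamma_0$ and equals $-1$ at $0$. The integrand of $R$ is $(1+u)^{x'+n'-x-n-1}(-u)^{n-n'}$. Taking residues,
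\begin{align}
\Phi_i(n,x)&=\delta_{i,n}&&\text{if }n\leq i,\label{eqPhiTriangular}\\
R(\omega,\omega')&=\delta_{x,x'}&&\text{if }n=n',\label{eqRDiagonal}\\
R(\omega,\omega')&=0&&\text{if }x+n<x'+n'.\label{eqRSupport}
\end{align}

Let $U(\omega,\omega')=R(\omega,\omega')\Id(n\leq n')$. We regard $U$ as an $\Omega\times\Omega$ matrix, $\Phi=[\Phi_i(\omega)]$ as an $N\times\Omega$ matrix and $\Psi=[\Psi_j(\omega)]$ as an $\Omega\times N$ matrix. When $\Omega$ is ordered by level, $U$ is upper triangular with unit diagonal, by (\ref{eqRDiagonal}). Put $A=\Phi U^{-1}$. As $U^{-1}$ is upper triangular too, (\ref{eqPhiTriangular}) gives
\begin{equation}\label{eqATriangular}
A_{i,(n,x)}=0\quad\text{if }n<i.
\end{equation}

\begin{lem}\label{LemIndicator}
For $1\leq i\leq N$ consider the admissible functions
\begin{equation}\label{eqg}
g_i=\Phi_i-\sum_{\omega\in\Omega}A_{i,\omega}\,R(\omega,\cdot).
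\end{equation}
If $y\in W_N$ and $y_j\geq-2j$ for all $j$, then
\begin{equation}
\det\big[g_i(j,y_j)\big]_{i,j=1}^N=\Id\big((j,y_j)\notin\Omega\text{ for all }j\big).
\end{equation}
\end{lem}
\begin{proof}
Let $j$ be an index such that $(n,y_n)\notin\Omega$ for every $n>j$. If $\omega=(n,x)\in\Omega$ has level $n>j$, then $x<y_n$, so $x+n<y_n+n\leq y_j+j$. By (\ref{eqRSupport}), such $\omega$ do not contribute to $g_i(j,y_j)$. Therefore
\begin{equation}\label{eqColumn}
g_i(j,y_j)=\Phi_i(j,y_j)-\sum_{\omega\in\Omega}A_{i,\omega}\,U(\omega,(j,y_j)).
\end{equation}
a) If $(j,y_j)\in\Omega$, then (\ref{eqColumn}) is an entry of $\Phi-AU=0$. So column $j$ vanishes.\\
b) If $(j,y_j)\notin\Omega$, then by (\ref{eqRDiagonal}) only levels $n<j$ contribute to the sum. For $i\geq j$ these terms vanish by (\ref{eqATriangular}), and $g_i(j,y_j)=\delta_{i,j}$ by (\ref{eqPhiTriangular}).

If some $(j,y_j)$ lies in $\Omega$, apply a) to the largest such $j$. Otherwise b) applies to every $j$, and the matrix is triangular with unit diagonal.
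\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropKernel}]
By Lemmas~\ref{LemIndicator} and~\ref{LemFree} the probability equals $\det[P_tg_i(j,-2j)]$. By (\ref{eqAverages}) this is
\[
\det(\Id-A\Psi)=\det(\Id-U^{-1}\Psi\Phi)=\det(U-\Psi\Phi),
\]
where we used $\det U=1$. Since $U=\Id+R\,\Id(n<n')$, it remains to show that $\Psi\Phi=\widehat K_t$. By (\ref{eqPhiTriangular}), the sum $\sum_{j=1}^N\Psi_j(\omega)\Phi_j(\omega')$ can be extended to all $j\geq1$. Take $r'$ so small that $|q(v)|<|q(u)|$ on the contours, and sum under the integrals:
\begin{equation}\label{eqGeometric}
\sum_{j\geq1}\frac{q'(v)q(v)^{j-1}}{q(u)^j}=\frac{q'(v)}{q(u)-q(v)}=\frac{1+2v}{(u-v)(1+u+v)}.
\end{equation}
This gives (\ref{eqKhat}) for small $r'$. The poles $v=u$ and $v=-1-u$ satisfy $|v|\geq r$, so $r'$ can then be increased to any value below $r$.
\end{proof}

\subsubsection*{Scaling}
From now on $\tau_1<\ldots<\tau_m$ and $s_1,\ldots,s_m$ are fixed, and
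\begin{equation}
\e=(t/2)^{-1/3},\qquad n_k=n(\tau_k,t),\qquad a_k=\lceil-2\tau_k\e^{-2}-\tilde s_k\e^{-1}\rceil.
\end{equation}
For large $t$ we have $1\leq n_1<\ldots<n_m$, and the event in (\ref{eqMain}) is that of Proposition~\ref{PropKernel}. To a pair $(k,\lambda)$ with $1\leq k\leq m$ and $\lambda\geq0$ we attach
\begin{equation}\label{eqPoints}
\ell=\lceil\lambda/\e\rceil,\qquad \omega=(n,x)=(n_k,a_k-\ell),\qquad \sigma=\tilde s_k+\lambda.
\end{equation}
Primed letters are attached in the same way to $(k',\lambda')$. The rescaled kernels are
\begin{equation}
\begin{aligned}
\widehat K_t^{\rm resc}(k,\lambda;k',\lambda')&=\e^{-1}2^{x'-x}\widehat K_t(\omega,\omega'),\\
R^{\rm resc}_t(k,\lambda;k',\lambda')&=\e^{-1}2^{x'-x}R(\omega,\omega').
\end{aligned}
\end{equation}
For integers $b,c$ define
\begin{equation}
H_{b,c}(z)=e^{z/\e^2}(1-\e z)^b(1+\e z)^{-c},\qquad\text{so that}\quad H_{c,b}(z)=1/H_{b,c}(-z).
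\end{equation}
For $0<\alpha<1/\e$ let $\Cc_\alpha$ be the anticlockwise circle with center $-1/\e$ whose rightmost point is $-\alpha$. Substitute $u=(\e z-1)/2$ and $v=-(\e w+1)/2$ in (\ref{eqR}) and (\ref{eqKhat}). Then
\[
1/f_u(\omega)=e^{-t/2}2^xH_{n,n+x}(z),\qquad f_v(\omega')=e^{t/2}2^{-x'}H_{n'+x',n'}(w),
\]
and we obtain
\begin{align}
\widehat K_t^{\rm resc}&=\frac{1}{(2\pi\I)^2}\oint_{\Cc_\kappa}\frac{\dx z}{1+\e z}\oint_{\Cc_{\kappa+1}}\dx w\,H_{n,n+x}(z)H_{n'+x',n'}(w)\,\frac{2w}{z^2-w^2},\label{eqKresc}\\
R_t^{\rm resc}&=\frac{1}{2\pi\I}\oint_{\Cc_{k'}}\frac{\dx z}{1+\e z}\,\frac{H_{n,n+x}(z)}{H_{n',n'+x'}(z)}.\label{eqRresc}
\end{align}
In (\ref{eqKresc}) we have chosen $2r=1-\e\kappa$ and $2r'=1-\e(\kappa+1)$, where
\begin{equation}
\kappa=m+1+2\max_k|\tau_k|.
\end{equation}
In (\ref{eqRresc}) we have chosen $2r=1-\e k'$. These contours do not depend on $\lambda,\lambda'$.

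\section{Asymptotic analysis}\label{SectAnalysis}
All bounds in this section hold for $t\geq t_0$, with constants $C$ and $t_0$ that depend only on $m$, the $\tau_k$ and the $s_k$. In particular we assume $\e(\kappa+1)\leq1/3$.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We use Propositions~\ref{PropMainPart} and~\ref{PropBinomial}, which are proved below. Define
\[
M_t(k,\lambda;k',\lambda')=\frac{(1-\e k')^{\ell'}}{(1-\e k)^{\ell}}\Big(\widehat K_t^{\rm resc}-R_t^{\rm resc}\,\Id(k<k')\Big)\,\Id(\omega,\omega'\in\Omega).
\]
Expand the determinant of Proposition~\ref{PropKernel} in principal minors. The minors are unchanged by conjugation, and each point of $\Omega$ corresponds to an interval of $\lambda$ of length $\e$. So the probability in (\ref{eqMain}) equals
\begin{equation}\label{eqSeries}
\sum_{p\geq0}\frac{(-1)^p}{p!}\sum_{k_1,\ldots,k_p=1}^m\int_{(0,\infty)^p}\det\big[M_t(k_i,\lambda_i;k_j,\lambda_j)\big]_{i,j=1}^p\,\dx\lambda_1\cdots\dx\lambda_p.
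\end{equation}
For fixed $\lambda,\lambda'>0$ the points $\omega,\omega'$ lie in $\Omega$ once $t$ is large, because $a_k+2n_k\sim\e^{-3}$. Hence, by the two propositions,
\[
\lim_{t\to\infty}M_t(k,\lambda;k',\lambda')=e^{k\lambda-k'\lambda'}K_\infty(\tau_k,s_k+\lambda;\tau_{k'},s_{k'}+\lambda').
\]
Their bounds give
\[
|M_t|\leq C\Big(\frac{1-\e\kappa}{1-\e k}\Big)^{\ell}+C\Big(\frac{1-\e k'}{1-\e k}\Big)^{\ell}\Id(k<k')\leq2C(1-\e)^\ell\leq2Ce^{-\lambda},
\]
since $\kappa\geq k+1$ in the first term and $k'\geq k+1$ in the second. By Hadamard's inequality, the determinant in (\ref{eqSeries}) is at most $(2C)^pp^{p/2}e^{-\lambda_1-\ldots-\lambda_p}$ in modulus. As $\sum_p(2Cm)^pp^{p/2}/p!<\infty$, dominated convergence applies. The factors $e^{k\lambda-k'\lambda'}$ cancel in each minor, so the limit is the Fredholm series of (\ref{eqAiry21}), and this series converges absolutely.
\end{proof}

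It remains to study (\ref{eqKresc}) and (\ref{eqRresc}). For fixed $(k,\lambda)$ we have $2n+x=\e^{-3}-\sigma\e^{-1}+\Or(1)$ and $x=-2\tau_k\e^{-2}+\Or(\e^{-1})$. Therefore, uniformly for bounded $z$,
\begin{equation}\label{eqTaylor}
\begin{aligned}
\ln H_{n,n+x}(z)&=\frac{z}{\e^2}-(2n+x)\operatorname{artanh}(\e z)-\frac x2\ln(1-\e^2z^2)\\
&=-z^3/3-\tau_kz^2+\sigma z+\Or(\e).
\end{aligned}
\end{equation}
We parametrize $\Cc_\alpha$ by
\begin{equation}\label{eqParam}
1+\e z=(1-\e\alpha)e^{\I\e\theta},\qquad|\theta|\leq\pi/\e.
\end{equation}
Then $\dx z=\I(1+\e z)\dx\theta$, and $z\to-\alpha+\I\theta$ for fixed $\theta$ as $t\to\infty$. The next lemma supplies the dominating functions.

\begin{lem}[Bounds on circles]\label{LemCircle}
Let $\alpha\geq1$, $\e\alpha\leq1/3$, and let $z$ be given by (\ref{eqParam}).\\
a) If $2b\leq\e^{-3}+\alpha\e^{-2}$, then $|H_{b,c}(z)|\leq H_{b,c}(-\alpha)\,e^{-\theta^2/\pi^2}$ for every $c$.\\
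b) If $d\geq2$, then $|1-\e z|^{-d}\leq(1+\e\alpha)^{-d}\,(1+d\e^2\theta^2/\pi^2)^{-1}$.
\end{lem}
\begin{proof}
Put $\rho=1-\e\alpha$ and $h=1-\cos(\e\theta)$, so that $h\geq2\e^2\theta^2/\pi^2$. From (\ref{eqParam}),
\[
|1+\e z|=\rho,\qquad\Re\,z=-\alpha-\frac{\rho h}{\e},\qquad|1-\e z|^2=(1+\e\alpha)^2(1+B),
\]
where $B=4\rho h/(1+\e\alpha)^2$. In a) we have $b/2\leq(1+\e\alpha)/(4\e^3)$. With $1\leq1+B\leq e^B$ this yields
\[
\frac{|H_{b,c}(z)|}{H_{b,c}(-\alpha)}=e^{-\rho h/\e^3}(1+B)^{b/2}\leq\exp\Big(-\frac{\rho h}{\e^3}+\frac{\rho h}{\e^3(1+\e\alpha)}\Big)=\exp\Big(-\frac{\alpha\rho}{1+\e\alpha}\,\frac{h}{\e^2}\Big),
\]
and $\alpha\rho/(1+\e\alpha)\geq1/2$. For b), note that $B\geq h$, so $(1+B)^{d/2}\geq1+dh/2$ by Bernoulli's inequality.
\end{proof}

\begin{prop}[The double integral]\label{PropMainPart}
For all $k,k'$ and $\lambda,\lambda'>0$ we have $|\widehat K_t^{\rm resc}(k,\lambda;k',\lambda')|\leq C(1-\e\kappa)^\ell$ and
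\begin{equation}
\lim_{t\to\infty}\widehat K_t^{\rm resc}(k,\lambda;k',\lambda')=\widehat K_\infty(\tau_k,s_k+\lambda;\tau_{k'},s_{k'}+\lambda').
\end{equation}
\end{prop}
\begin{proof}
The circles in (\ref{eqKresc}) are concentric, their radii differ by $1$, and both lie in $\{\Re\,z\leq-1\}$. Hence
\[
\Big|\frac{2w}{z^2-w^2}\Big|=\Big|\frac1{z-w}-\frac1{z+w}\Big|\leq2.
\]
Lemma~\ref{LemCircle}~a) applies to both factors $H$, whatever $\lambda$ and $\lambda'$ are. Indeed $2n\leq\e^{-3}+\kappa\e^{-2}$, and
\[
2(n'+x')\leq2(n'+a_{k'})=\e^{-3}-2\tau_{k'}\e^{-2}+\Or(\e^{-1})\leq\e^{-3}+(\kappa+1)\e^{-2}.
\]
At the rightmost points of the circles,
\begin{align*}
H_{n,n+x}(-\kappa)&=H_{n,n+a_k}(-\kappa)\,(1-\e\kappa)^\ell,\\
H_{n'+x',n'}(-\kappa-1)&=H_{n'+a_{k'},n'}(-\kappa-1)\,(1+\e(\kappa+1))^{-\ell'}.
\end{align*}
The two values of $H$ on the right are bounded, by (\ref{eqTaylor}) with $\lambda=0$ and the relation $H_{c,b}(z)=1/H_{b,c}(-z)$. So, in the parameters $\theta,\theta'$ of $z,w$, the integrand of (\ref{eqKresc}) is at most $C(1-\e\kappa)^\ell e^{-(\theta^2+\theta'^2)/\pi^2}$ in modulus. This proves the bound. By (\ref{eqTaylor}) and dominated convergence, (\ref{eqKresc}) tends to
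\[
\frac{1}{(2\pi\I)^2}\int_{-\kappa+\I\R}\dx z\int_{-\kappa-1+\I\R}\dx w\,\frac{e^{-w^3/3+\tau_{k'}w^2+\sigma'w}}{e^{z^3/3+\tau_kz^2-\sigma z}}\,\frac{2w}{z^2-w^2},
\]
with both lines oriented upwards. After the substitution $w\mapsto-w$ this is (\ref{eqKhatInfty}) with
\begin{equation}\label{eqLines}
\gamma_+=\kappa+1+\I\R\ \text{(downwards)},\qquad\gamma_-=-\kappa+\I\R\ \text{(upwards)}.
\end{equation}
These lines can be tilted to the paths of Definition~\ref{Defin}, see Appendix~\ref{AppPaths}.
\end{proof}

\begin{prop}[The single integral]\label{PropBinomial}
For $k<k'$ and all $\lambda,\lambda'>0$ we have $|R_t^{\rm resc}(k,\lambda;k',\lambda')|\leq C(1-\e k')^{\ell-\ell'}$ and
\begin{equation}\label{eqHeat}
\lim_{t\to\infty}R_t^{\rm resc}(k,\lambda;k',\lambda')=\frac{e^{-(\sigma'-\sigma)^2/(4(\tau_{k'}-\tau_k))}}{\sqrt{4\pi(\tau_{k'}-\tau_k)}}.
\end{equation}
\end{prop}
\begin{proof}
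Let $d=n'-n$, so that $d\e^2\to\tau_{k'}-\tau_k>0$. The quotient in (\ref{eqRresc}) is $(1-\e z)^{-d}(1+\e z)^{d+x'-x}$. By Lemma~\ref{LemCircle}~b), its modulus on $\Cc_{k'}$ is at most $C/(1+\theta^2)$ times its value at $z=-k'$. That value is $(1-\e k')^{\ell-\ell'}$ times the one for $\ell=\ell'=0$, which is bounded by (\ref{eqTaylor}). This proves the bound. By (\ref{eqTaylor}) and dominated convergence, (\ref{eqRresc}) tends to
\[
\frac1{2\pi\I}\int_{-k'+\I\R}\dx z\,e^{(\tau_{k'}-\tau_k)z^2+(\sigma-\sigma')z},
\]
and this Gaussian integral equals (\ref{eqHeat}).
\end{proof}

\section{About the limit process}\label{SectProcess}
Definition~\ref{Defin} presupposes that the determinants in (\ref{eqAiry21}) are distribution functions. A proof was given by Dimitrov and Murthy~\cite{DM22}. We include one that uses the argument above.

\begin{prop}
The determinants in (\ref{eqAiry21}) form a consistent family of probability distribution functions.
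\end{prop}
\begin{proof}
They are pointwise limits of the distribution functions of $X_t$, by (\ref{eqMain}). They are continuous in $s$, because the series converges absolutely and $s$ enters only through the domain of integration. So it is enough to prove that $X_t(\tau)$ is tight for each $\tau$. In other words, the determinant $F(s)$ for $m=1$ must tend to $1$ as $s\to+\infty$ and to $0$ as $s\to-\infty$.

With the paths (\ref{eqLines}) one sees that $|K_\infty(\tau,s;\tau,s')|\leq Ce^{-s}$ for $s,s'\geq0$. The first limit follows by Hadamard's inequality.

For the second, consider the step initial condition $x_j(0)=-j$. Sections~\ref{SectKernel} and~\ref{SectAnalysis} apply to it with $-2j$ and $-2n_k$ replaced by $-j$ and $-n_k$, and with $q(v)=-v$. Then (\ref{eqGeometric}) equals $1/(u-v)$, and the factor $2w/(z^2-w^2)$ in (\ref{eqKhatInfty}) becomes $1/(z-w)$. For $m=1$, shifting $z$ and $w$ by $-\tau$ turns this kernel into a conjugate of the Airy kernel with arguments $\tilde s+\tau^2$. The limit law for the step initial condition is therefore $F_2(s+\max\{0,\tau\}^2)$, where $F_2$ is the GUE Tracy-Widom distribution function~\cite{TW94}. Run both systems with the same Poisson clock for each label. The inequalities between the positions, $-2j\leq-j$ at time $0$, are then preserved at all times. Hence $F(s)\leq F_2(s+\max\{0,\tau\}^2)$, which tends to $0$ as $s\to-\infty$.
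\end{proof}

\appendix

\section{Integration paths in the limit kernel}\label{AppPaths}
We check that the lines (\ref{eqLines}) may be used in (\ref{eqKhatInfty}). By Cauchy's theorem, in Definition~\ref{Defin} we can take for $\gamma_+$ the two rays from $\kappa+1$ with angles $\pm\phi_+$, and for $\gamma_-$ the two rays from $-\kappa$ with angles $\pm\phi_-$. Rotate first the rays of $\gamma_-$ and then those of $\gamma_+$ until they are vertical. Throughout, $z-w$ and $z+w$ stay bounded away from $0$.

To control the arcs at infinity, write $w$ or $-z$ as $\xi+\I\eta$. In the sectors swept out, $\kappa\leq\xi\leq\kappa+1+|\eta|/\sqrt3$. So $\xi^2\leq\eta^2/2$ for large $|\eta|$, and for $|\tau|\leq\kappa/2$,
\[
\Re\big((\xi+\I\eta)^3/3+\tau(\xi+\I\eta)^2\big)=\xi^2(\xi/3+\tau)-(\xi+\tau)\eta^2\leq-\xi\eta^2/12.
\]
The integrand thus has Gaussian decay in each variable, and the arcs do not contribute.

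\end{document}
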